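# Integrated volatility and round-off error: a short proof of the limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion is sampled at frequency $n$ and rounded to a grid of mesh $\alpha_n$. Rosenbaum showed that wavelet estimators recover its integrated volatility at rate $\alpha_n\vee n^{-1/2}$, and obtained stable limit theorems for small, intermediate and large rounding. We give a short, self-contained proof of these results. Rounded increments are written as numbers of level crossings of a Brownian motion, which gives a uniform bound on the mean of the cumulated error. This bound and a rescaling argument then handle the three regimes together. The logarithmic conditions on $\alpha_n$ in the original statements are not needed.

*Keywords:* high frequency data; integrated volatility; level crossings; local time; round-off error; stable convergence; wavelets

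## 1. Introduction

Quoted prices move on a grid. When they are sampled very often, the mesh of the grid can exceed the typical move of the underlying price between two observations. The sum of squared increments then no longer estimates the integrated volatility.

Delattre and Jacod [3] modeled this situation by a diffusion observed at times $i/n$ and rounded at a level $\alpha_n\to0$. They proved a central limit theorem for functions of the increments when $\alpha_n\sqrt n$ has a finite limit. The remaining cases were treated in Delattre's thesis [2]. For other estimators under rounding, see Li and Mykland [10, 11] and Li, Zhang and Li [12].

Rosenbaum [14] used the fact that absolute rounded increments, suitably normalized, estimate the local volatility in every regime. He estimated the Haar coefficients of the volatility in this way and summed their squares. His main result, Theorem 2 below, is a stable central limit theorem for a compensated version of this sum. His proof, the only one we know, takes up most of the article. It also imports a central limit theorem and several moment estimates from Chapters 2, 6, 7 and 8 of [2].

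In this paper we prove the theorem without using any result of [2], [3] or [14]. Apart from textbook stochastic calculus and the Euler–Maclaurin formula, we need only the usual stable limit theorem for martingale arrays. Section 2 states the results, Section 3 explains the method and its sources, and Section 4 contains the proofs.

## 2. Model and results

### 2.1. Description of the model

On a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, let $X$ take its values in an open interval $I$ and satisfy

$$X_t=x_0+\int_0^t\sigma(X_s)\,dW_s+\int_0^t b_s\,ds,\qquad t\in[0,1].$$

Here $W$ is an $(\mathcal F_t)$-Brownian motion and $b$ is progressively measurable. For a positive sequence $\alpha_n\to0$, the data are

$$\xi_i=\alpha_n\lfloor X_{i/n}/\alpha_n\rfloor,\qquad 0\le i\le n.$$

We put $\beta_n=\alpha_n\sqrt n$ and $r_n=\alpha_n\vee n^{-1/2}$. Given a known function $g$, extended by $0$ outside $I$, the quantity to be estimated is

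$$\theta=\int_0^1 g(X_s)^2\sigma(X_s)^2\,ds.$$

The assumptions are labeled as in [14].

**Assumption B.** The function $\sigma\in\mathcal C^2(I)$ is positive, and $\int_0^1b_s^2\,ds<\infty$ almost surely.

**Assumption C.** $g\in\mathcal C^2(I)$.

**Assumption C1.** $g\in\mathcal C^2(I)$, $g'$ has constant sign, and $|gg'|^{1/2}\in\mathcal C^2(I)$.

### 2.2. First estimator

Let $\mathbb 1_{jk}$ be the indicator of $(k2^{-j},(k+1)2^{-j}]$, let $\psi=\mathbb 1_{(1/2,1]}-\mathbb 1_{[0,1/2]}$, and let $\psi_{jk}(s)=2^{j/2}\psi(2^js-k)$. Sums over $k$ at level $j$ run over $0\le k<2^j$. Set

$$V_i=|\xi_i-\xi_{i-1}|,\qquad Y_i=\sqrt{\frac{\pi}{2n}}\;g(\xi_{i-1})V_i,$$

$$\hat c_{jk}=2^{j/2}\sum_{i=1}^n\mathbb 1_{jk}(i/n)Y_i,\qquad \hat d_{jk}=\sum_{i=1}^n\psi_{jk}(i/n)Y_i.$$

The first estimator is

$$\tilde\theta_n(g)=\sum_k\hat c_{j_{0,n}k}^2,\qquad j_{0,n}=\lfloor\log_2r_n^{-1}\rfloor.$$

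### 2.3. Convergence in probability

**Theorem 1.** *Under Assumptions B and C, the sequence $r_n^{-1}(\tilde\theta_n(g)-\theta)$ is tight.*

### 2.4. Compensated estimators

Let $\mathcal S$ be the set of triples $S=(a,(j_{1,n}),(j_{2,n}))$, with $a>0$ and $j_{1,n},j_{2,n}$ integers, such that

$$r_n2^{j_{1,n}}\to0,\qquad 2^{j_{2,n}-j_{1,n}}\to0,\qquad r_n^{-1}2^{-j_{1,n}-j_{2,n}/2}\to0.\tag{1}$$

These conditions force both sequences to tend to infinity. They hold, for instance, when $2^{j_{1,n}}\asymp r_n^{-3/4}$ and $2^{j_{2,n}}\asymp r_n^{-2/3}$. With $\hat Q_j=\sum_k\hat d_{jk}^2$, define

$$R_n(S)=\sum_{j=j_{1,n}}^{\lfloor(1+a)\log_2r_n^{-1}\rfloor}2^{j_{2,n}-j}\hat Q_{j_{2,n}},$$

$$\hat\theta_n(S)=\sum_k\hat c_{j_{1,n}k}^2+R_n(S)+\alpha_n(\mathbb 1_{g'\ge0}-\mathbb 1_{g'\le0})\,\tilde\theta_n(|gg'|^{1/2}).$$

These are the estimators of [14].

### 2.5. Convergence in law

We write $\zeta_n\to_{\mathcal Ls}\zeta$ for stable convergence. This means that $\zeta$ is defined on an extension of the probability space and that $\mathbb E[Z\varphi(\zeta_n)]\to\mathbb E[Z\varphi(\zeta)]$ for all bounded $\mathcal F$-measurable $Z$ and all bounded continuous $\varphi$.

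Let $U$ be uniform on $[0,1]$ and independent of a standard Brownian motion $\widetilde W$. For $0<\beta<\infty$, put

$$Z_i=\beta\sqrt{\pi/2}\,\Big|\big\lfloor U+\sigma(x)\widetilde W_i/\beta\big\rfloor-\big\lfloor U+\sigma(x)\widetilde W_{i-1}/\beta\big\rfloor\Big|-\sigma(x),$$

$$\Delta_\beta(x)=\lim_{T\to\infty}\frac1T\,\mathbb E\Big[\Big(\sum_{i=1}^TZ_i\Big)^2\Big].\tag{2}$$

We will show that this limit exists and is continuous in $x$.

**Theorem 2.** *Suppose that Assumptions B and C1 hold and let $S\in\mathcal S$. With $B$ a standard Brownian motion independent of $\mathcal F$:*

$$\text{if }\beta_n\to0,\qquad\sqrt n\,(\hat\theta_n(S)-\theta)\to_{\mathcal Ls}\sqrt{2(\pi-2)}\int_0^1g(X_t)^2\sigma(X_t)^2\,dB_t;$$

$$\text{if }\beta_n\to\beta\in(0,\infty),\qquad\sqrt n\,(\hat\theta_n(S)-\theta)\to_{\mathcal Ls}2\int_0^1g(X_t)^2\sigma(X_t)\Delta_\beta(X_t)^{1/2}\,dB_t;$$

$$\text{if }\beta_n\to\infty,\qquad\alpha_n^{-1}(\hat\theta_n(S)-\theta)\to_{\mathcal Ls}\frac2{\sqrt3}\int_0^1g(X_t)^2\sigma(X_t)\,dB_t.$$

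## 3. Discussion

### 3.1. Comments on the results

- Theorems 1 and 2 contain those of [14]. There it is also assumed that $g>0$ and that $\alpha_n(\log n)^2$ is bounded, or $\alpha_n^{1-\rho}(\log n)^2$ for some $\rho>0$ in the case of Theorem 2. The conditions on $g$ in [14] imply our Assumption C1, and (1) is a sublist of the conditions imposed there on $S$.
- The variables $Z_i$ are those of [14], since $\lfloor\{y\}+z\rfloor=\lfloor y+z\rfloor-\lfloor y\rfloor$, where $\{y\}$ is the fractional part. In the definition of $\Delta_\beta$ in [14], the factor $n^{-1/2}$ is misprinted outside the square. Formula (2) has it inside.
- We treat a general $g$ from the start, and we do not assume that $2^j$ divides $n$.

### 3.2. Intuition and main ideas

After a change of probability, $X$ is a function of a Brownian motion. Then $V_i/\alpha_n$ counts the points of a fixed, slightly uneven grid that this Brownian motion crosses in one step. Its expectation is a Riemann sum of a Gaussian kernel. It follows that the cumulated error $A_t$ of the $Y_i$ has mean $O(r_n^2)$, whatever the time and the starting point.

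This bound puts $A$ within $O(r_n^2)$ of a martingale, whose variance can be computed on intervals of length about $Tr_n^2$. On such an interval the grid looks evenly spaced. We let $n\to\infty$ and then $T\to\infty$, so no rate of convergence is needed in this step. Reflecting the grid shows that the error is asymptotically uncorrelated with the Brownian motion.

Finally, we apply the martingale limit theorem directly to the dyadic blocks of the estimator. The weight of a block depends on the whole path in that block, but the absence of correlation makes this harmless. This observation replaces Lemmas 9–11 of [14].

Several ingredients are borrowed.

- The reduction to Brownian motion, the use of Parseval's identity and the scaling property in Lemma 1 follow [14].
- The martingale approximation is Gordin's [4]; see also [13]. A more detailed decomposition of the same kind is used in [14], which attributes the method to [2].
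- The near uniformity of fractional parts goes back to [9, 15] and is central in [3].
- The tail bound in Section 4.3.3 is a discrete form of Khas'minskii's argument [8].
- The convergence of crossing counts to local time is classical [1, 6], and local times appear for a fixed rounding level in [10]. We prove the version we need in Lemma 2.

## 4. Proofs

We usually drop the index $n$, which is taken large, and write $\delta=1/n$ and $\gamma=\sqrt{\pi/2}$. A *grid time* is a multiple of $\delta$ in $[0,1]$. Constants, written $C$ or implied by $O(\cdot)$, do not depend on $n$, on time indices or on starting points. The symbol $O_{L^p}(u)$ denotes a variable whose $L^p$ norm is at most $Cu$.

When $\beta_n\to\beta\in[0,\infty]$, we put $\varepsilon=n^{-1/2}$ if $\beta<\infty$ and $\varepsilon=\alpha$ if $\beta=\infty$. Thus $\varepsilon\le r\le C\varepsilon$. We also set

$$\Delta_0(x)=(\pi/2-1)\sigma(x)^2,\qquad\Delta_\infty(x)=1/3.$$

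### 4.1. Preliminaries

*4.1.1. The bias correction*

Let $\kappa=\int_0^1(gg'\sigma^2)(X_s)\,ds$. By Theorem 1 applied to $|gg'|^{1/2}$, the last term of $\hat\theta_n(S)$ equals $\alpha\kappa+o_{\mathbb P}(\varepsilon)$. It is therefore enough to prove, under Assumptions B and C, Theorem 1 and the convergence

$$\varepsilon^{-1}\Big(\sum_k\hat c_{j_1k}^2+R_n(S)-\theta+\alpha\kappa\Big)\to_{\mathcal Ls}2\int_0^1\big(g^2\sigma\Delta_\beta^{1/2}\big)(X_t)\,dB_t.\tag{3}$$

*4.1.2. Localization and change of probability*

Take compact intervals $I_q\uparrow I$ containing $x_0$ in their interior. Let $T_q$ be the first time at which $X$ leaves $I_q$ or $\int_0^tb_s^2\,ds$ reaches $q$, capped at $1$. Then $\mathbb P(T_q=1)\to1$.

Fix $q$. Modify $\sigma$ and $g$ outside a neighborhood of $I_q$ so that they become $\mathcal C^2$ functions on $\mathbb R$, bounded together with their first two derivatives, with $\inf\sigma>0$. On $\{T_q=1\}$ and for large $n$, this changes neither side of (3) nor the quantity in Theorem 1.

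Let $\Lambda(x)=\int_{x_0}^xdy/\sigma(y)$ and $h=\Lambda^{-1}$. By Itô's formula, $X=h(W')$ on $[0,T_q]$, where

$$W'_t=W_t+\int_0^{t\wedge T_q}\Big(\frac{b_s}{\sigma(X_s)}-\frac{\sigma'(X_s)}2\Big)ds.$$

The drift is bounded in $L^2([0,1])$, so Girsanov's theorem makes $W'$ a Brownian motion under an equivalent probability.

Tightness and stable convergence are preserved by equivalent changes of probability and by restriction to an event. Moreover, for functionals of $W'$, stability relative to $\mathcal F$ follows from stability relative to the $\sigma$-field of $W'$, by conditioning the test variable. Letting $q\to\infty$, we may thus assume from now on that:

*$X=h(W)$, the filtration is that of $W$, and $\sigma$ and $g$ have the bounds above.*

In particular, $h'=\sigma\circ h$, and the first three derivatives of $\Lambda$ are bounded. We write $\mathbb P_w$ and $\mathbb E_w$ when $W_0=w$, and $p_s$ for the centered Gaussian density of variance $s$.

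### 4.2. The behavior of the error process

Define

$$\bar g(x)=\frac1\alpha\int_{x-\alpha}^xg(y)\,dy,\qquad f_n=(\bar g\sigma)\circ h.$$

The functions $\bar g$ and $f_n$ and their first two derivatives are bounded uniformly in $n$. Also,

$$|\bar g'''|\le C/\alpha,\qquad\bar g=g-\tfrac\alpha2g'+O(\alpha^2).\tag{4}$$

For a grid time $t$, the cumulated error is

$$A_t=\sum_{i\le nt}Y_i-\int_0^tf_n(W_s)\,ds.$$

By the Markov property, $A_{s+t}-A_s$ has, given $\mathcal F_s$, the law of $A_t$ under $\mathbb P_{W_s}$. The following two propositions contain all we need about rounding.

**Proposition 1 (Moment bounds).** *For all $w\in\mathbb R$ and all grid times $t$,*

$$|\mathbb E_wA_t|\le Cr^2,\qquad(\mathbb E_wA_t^4)^{1/4}\le Cr(r+\sqrt t).$$

**Proposition 2 (Covariances).** *Suppose that $\beta_n\to\beta\in[0,\infty]$. Then $\Delta_\beta$ is well defined and continuous. If $t=t(n)$ are grid times with $t\to0$ and $t/r^2\to\infty$, then, locally uniformly in $w$,*

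$$\frac{\mathbb E_wA_t^2}{\varepsilon^2t}\to(g^2\Delta_\beta)(h(w)),\qquad\sup_{s\le t}\frac{|\mathbb E_w[A_t(W_s-w)]|}{\varepsilon t}\to0.$$

### 4.3. Proof of Proposition 1

We use the Euler–Maclaurin formula in the following form. If $F\in\mathcal C^q(\mathbb R)$ and $F,\dots,F^{(q)}$ are integrable, then for every $u$,

$$\Big|\alpha\sum_{k\in\mathbb Z}F(\alpha(k+u))-\int F\Big|\le C\alpha^q\int|F^{(q)}|,\qquad q=1,3.\tag{5}$$

We also note that

$$V_i\le\alpha\mathbb 1_{V_i>0}+C|W_{i\delta}-W_{(i-1)\delta}|,\qquad\text{so that}\qquad\sqrt\delta\,\|V_i\|_4+\|Y_i\|_4\le Cr^2.\tag{6}$$

*4.3.1. Counting crossings*

Say that step $i$ *crosses* $z$ if $W_{(i-1)\delta}\wedge W_{i\delta}<z\le W_{(i-1)\delta}\vee W_{i\delta}$. Let

$$\phi_\delta(z)=\gamma\delta^{-1/2}\int_{|z|}^\infty p_\delta(y)\,dy,\qquad\lambda_\delta(z)=\frac1\delta\int_0^\delta p_s(z)\,ds.$$

Both are even probability densities with variance $O(\delta)$. Conditioning on $W_{i\delta}$ gives

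$$\gamma\sqrt\delta\;\mathbb P_w(\text{step }i+1\text{ crosses }z)=\delta\,(\phi_\delta*p_{i\delta})(w-z).\tag{7}$$

We first replace $Y_i$ by its symmetric version

$$Y_i^*=\gamma\sqrt\delta\int_{\xi_{i-1}\wedge\xi_i}^{\xi_{i-1}\vee\xi_i}g(y)\,dy=\gamma\sqrt\delta\,\alpha\sum_{k\in\mathbb Z}\bar g(k\alpha)\mathbb 1\{\text{step }i\text{ crosses }\Lambda(k\alpha)\}.$$

For $s=i\delta>0$, put $G_s(w)=\alpha\sum_k\bar g(k\alpha)p_s(w-\Lambda(k\alpha))$. Then

$$\mathbb E_wY_{i+1}^*=\delta\,(\phi_\delta*G_s)(w),\qquad\mathbb E_w\int_s^{s+\delta}f_n(W_v)\,dv=\delta\,(\lambda_\delta*p_s*f_n)(w).$$

Now $G_s(w)$ is a Riemann sum of $F(x)=\bar g(x)p_s(w-\Lambda(x))$, whose integral is $(p_s*f_n)(w)$. By (4), we have $\int|F'|\le Cs^{-1/2}$ and $\int|F'''|\le C(s^{-3/2}+\alpha^{-1})$. Hence (5) gives

$$\|G_s-p_s*f_n\|_\infty\le C\big(\alpha^2+m(s)\big),\qquad m(s)=\min(\alpha s^{-1/2},\alpha^3s^{-3/2}).$$

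Since $f_n''$ is bounded, $\|\phi_\delta*f_n-\lambda_\delta*f_n\|_\infty\le C\delta$. The two expectations above therefore differ by at most $C\delta(r^2+m(i\delta))$.

The function $m$ is decreasing and $\int_0^\infty m=4\alpha^2$. Summing over $i\ge1$, and using (6) for the first step, we obtain

$$\Big|\mathbb E_w\Big[\sum_{i\le nt}Y_i^*-\int_0^tf_n(W_s)\,ds\Big]\Big|\le Cr^2.\tag{8}$$

Taking $g\equiv1$ in (8) also gives

$$\sqrt\delta\sum_{i\le nt}\mathbb E_wV_i\le C(t+r^2).\tag{9}$$

*4.3.2. Removing the symmetrization*

By the trapezoidal rule,

$$Y_i-Y_i^*=D(W_{(i-1)\delta},W_{i\delta})+O(\sqrt\delta\,V_i^3),$$

where $D(W_{(i-1)\delta},W_{i\delta})=\frac\gamma2\sqrt\delta\,(g(\xi_{i-1})-g(\xi_i))V_i$.

If $V_i>\alpha$, then $V_i\ge2\alpha$ and so $V_i\le2|X_{i\delta}-X_{(i-1)\delta}|$. Thus $V_i^3\le\alpha^2V_i+C|W_{i\delta}-W_{(i-1)\delta}|^3$. By (9), the cubic terms have total expectation $O(\alpha^2+\delta)$.

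The function $D$ is antisymmetric, and $|D(y,y+z)|\le C\sqrt\delta(\alpha+|z|)^2$. For $s=i\delta>0$, exchanging the two arguments gives

$$\mathbb E_wD(W_s,W_{s+\delta})=\frac12\iint\big[p_s(y-w)-p_s(y+z-w)\big]\,p_\delta(z)\,D(y,y+z)\,dy\,dz.$$

The bracket has $L^1(dy)$ norm at most $C|z|s^{-1/2}$, so this expectation is $O(\delta r^2s^{-1/2})$. The sum over $i\ge1$ is $O(r^2)$, and so is the contribution of the first step. With (8), this proves that $|\mathbb E_wA_t|\le Cr^2$.

*4.3.3. The fourth moment*

First let $t\le2r^2$, and let $K$ be the number of $i\le nt$ with $V_i>0$. Since $\alpha K\le\sum_{i\le nt}V_i$ and $r^2\ge\alpha\sqrt\delta$, inequality (9) provides an integer $k_0\ge1$ with

$$2\sup_w\mathbb E_wK\le k_0\le Cr^2/(\alpha\sqrt\delta).$$

Hence $\mathbb P_w(K\ge k_0)\le1/2$ for every $w$. Applying the strong Markov property each time the count reaches a multiple of $k_0$, we get $\mathbb P_w(K\ge lk_0)\le2^{-l}$ for all $l\ge1$. Thus $\|K\|_4\le Ck_0$, and (6) gives

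$$\|A_t\|_4\le C(\alpha\sqrt\delta\,k_0+t)\le Cr^2.$$

For general $t$, consider the martingale $M_t=\mathbb E_w[A_1\mid\mathcal F_t]$. At grid times, $M_t=A_t+\mathbb E_{W_t}A_{1-t}$, so the first bound of the proposition gives

$$|M_t-A_t|\le Cr^2.\tag{10}$$

Cut $[0,t]$ at grid times into at most $1+t/r^2$ intervals of length at most $2r^2$. The increment of $M$ over each of them is $O_{L^4}(r^2)$. The inequalities of Burkholder and Minkowski yield $\|M_t-M_0\|_4\le Cr^2(1+t/r^2)^{1/2}$, and (10) completes the proof. $\square$

### 4.4. Proof of Theorem 1

*4.4.1. The Haar coefficients*

Let $c_{jk}=2^{j/2}\int\mathbb 1_{jk}(s)f_n(W_s)\,ds$ and $d_{jk}=\int\psi_{jk}(s)f_n(W_s)\,ds$. Put

$$Q_j=\sum_kd_{jk}^2,\qquad\Gamma=\frac1{12}\int_0^1f_n'(W_s)^2\,ds\le C.$$

**Lemma 1.** *We have $\|d_{jk}\|_2\le C2^{-j}$ and $Q_j=2^{-j}\Gamma+O_{L^1}(2^{-3j/2})$.*

**Proof.** Put $\ell=2^{-j}$. Since $\int\psi=0$, Taylor's formula at $W_{k\ell}$ gives

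$$d_{jk}=\ell f_n'(W_{k\ell})N_k+O_{L^2}(\ell^{3/2}),\qquad N_k=\ell^{-1}\int\psi_{jk}(s)(W_s-W_{k\ell})\,ds.$$

The variable $N_k$ is independent of $\mathcal F_{k\ell}$ and centered Gaussian, with variance $\int_0^1(s\wedge(1-s))^2ds=1/12$. This proves the first claim and shows that

$$Q_j=\ell^2\sum_kf_n'(W_{k\ell})^2N_k^2+O_{L^1}(\ell^{3/2}).$$

By orthogonality, replacing each $N_k^2$ by $1/12$ costs $O_{L^2}(\ell^{3/2})$. Replacing the resulting Riemann sum by its integral costs $O_{L^1}(\ell^{3/2})$. $\square$

*4.4.2. Decomposition into blocks*

Let $j=j(n)\to\infty$ with $\ell=2^{-j}\ge r$. Put $t_k=\lfloor nk\ell\rfloor/n$, so that $|t_k-k\ell|\le\delta\le\ell^2$. Write $\mathbb E^k$ for conditional expectation given $\mathcal F_{t_k}$, and set

$$F_k=\frac1\ell\int_{t_k}^{t_{k+1}}f_n(W_s)\,ds,\qquad D_k=A_{t_{k+1}}-A_{t_k}.$$

We have $|F_k|\le C$ and, by Proposition 1,

$$|\mathbb E^kD_k|\le Cr^2,\qquad\mathbb E^kD_k^4\le Cr^4\ell^2.\tag{11}$$

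From the definitions,

$$\hat c_{jk}=\ell^{1/2}F_k+\ell^{-1/2}D_k,\qquad c_{jk}=\ell^{1/2}\big(F_k+O(\delta/\ell)\big).\tag{12}$$

By Parseval's identity and (4),

$$\sum_kc_{jk}^2+\sum_{j'\ge j}Q_{j'}=\int_0^1f_n(W_s)^2\,ds=\theta-\alpha\kappa+O(\alpha^2).$$

Squaring (12) and summing over $k$, we therefore get

$$\sum_k\hat c_{jk}^2-\theta+\alpha\kappa=2\sum_kF_kD_k-\sum_{j'\ge j}Q_{j'}+O_{L^1}(r^2/\ell).\tag{13}$$

Taylor's formula gives

$$F_k=f_n(W_{t_k})+\frac{f_n'(W_{t_k})}\ell\int_{t_k}^{t_{k+1}}(W_s-W_{t_k})\,ds+O_{L^4}(\ell),\tag{14}$$

where the bound also holds conditionally on $\mathcal F_{t_k}$. Combining (11) and (14),

$$|\mathbb E^k[F_kD_k]|\le C(r^2+r\ell^{3/2}+\chi_k),\qquad\chi_k=\sup_{t_k\le s\le t_{k+1}}\big|\mathbb E^k[D_k(W_s-W_{t_k})]\big|.\tag{15}$$

*4.4.3. End of the proof*

Take $j=j_0$, so that $r\le\ell<2r$. The Cauchy–Schwarz inequality gives $\chi_k\le Cr\ell$, so $\sum_k\mathbb E^k[F_kD_k]=O(r)$. The terms $F_kD_k-\mathbb E^k[F_kD_k]$ are martingale differences, and their sum is $O_{L^2}(r)$ by (11). Lemma 1 gives $\sum_{j'\ge j_0}Q_{j'}=O_{L^1}(r)$. Hence (13) yields $\mathbb E|\tilde\theta_n(g)-\theta|\le Cr$. $\square$

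### 4.5. Proof of Proposition 2

*4.5.1. Crossings and local time*

Let $\widetilde W$ be a standard Brownian motion and $L_t^z$ its jointly continuous occupation density.

**Lemma 2.** *Let $\mathcal N(z)$ be the number of times $\widetilde W$ crosses $z$ in $N$ steps of length $\eta$. Uniformly in $z$,*

$$\mathbb E\big[(\gamma\sqrt\eta\,\mathcal N(z)-L_{N\eta}^z)^2\big]\le C\eta\sqrt N\log(N+1).$$

**Proof.** By scaling and translation, we may take $\eta=1$, $z=0$ and an arbitrary starting point $y$. Put

$$e_i=\gamma\mathbb 1\{\text{step }i\text{ crosses }0\}-(L_i^0-L_{i-1}^0).$$

The two terms have means $(\phi_1*p_{i-1})(y)$ and $(\lambda_1*p_{i-1})(y)$, where $p_0$ is the Dirac mass; see (7). Both $\phi_1$ and $\lambda_1$ are bounded probability densities with a first moment. Since $\|p_s\|_\infty\le Cs^{-1/2}$ and $\|p_s'\|_\infty\le C/s$, both means are $O(i^{-1/2})$, and $|\mathbb E_ye_i|\le C/i$.

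The Markov property gives

$$\mathbb E_y(L_1^0)^2=2\,\mathbb E_y\int_0^1(L_1^0-L_s^0)\,dL_s^0\le C\,\mathbb E_yL_1^0.$$

Hence $\mathbb E_y|e_i|+\mathbb E_ye_i^2\le Ci^{-1/2}$. Conditioning each cross term at the earlier index, we find

$$\mathbb E_y\Big(\sum_{i\le N}e_i\Big)^2\le\sum_{i\le N}\mathbb E_ye_i^2+2\sum_{i\le N}\mathbb E_y|e_i|\sum_{l\le N}\frac Cl\le C\sqrt N\log(N+1).\qquad\square$$

*4.5.2. One short interval*

It suffices to prove the two limits of Proposition 2 under $\mathbb P_{w_n}$ for an arbitrary convergent sequence $w_n\to w$. Indeed, convergence along all such sequences implies locally uniform convergence and continuity of the limit. The case $g\equiv1$ then gives the continuity of $\Delta_\beta$.

Put $x=h(w)$. Fix an integer $T\ge1$, and let $\tau=\lfloor Tn\varepsilon^2\rfloor/n\sim T\varepsilon^2$. For $u\in(0,1)$, define $H_T(u)$ by

$$H_T(u)+T\sigma(x)=\begin{cases}\gamma\sigma(x)\sum_{i\le T}|\widetilde W_i-\widetilde W_{i-1}|,&\beta=0,\\[3pt]\gamma\beta\sum_{i\le T}\big|\lfloor u+\sigma(x)\widetilde W_i/\beta\rfloor-\lfloor u+\sigma(x)\widetilde W_{i-1}/\beta\rfloor\big|,&0<\beta<\infty,\\[3pt]\sum_{k\in\mathbb Z}L_T^{(k-u)/\sigma(x)},&\beta=\infty.\end{cases}\tag{16}$$

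We claim that if $y_n\to w$ and $u_n=\{h(y_n)/\alpha\}\to u\in(0,1)$, then

$$\varepsilon^{-4}\mathbb E_{y_n}A_\tau^2\to g(x)^2\,\mathbb EH_T(u)^2,\qquad\varepsilon^{-3}\mathbb E_{y_n}[A_\tau(W_\tau-y_n)]\to g(x)\,\mathbb E[H_T(u)\widetilde W_T].\tag{17}$$

To prove this, realize $W_s$ as $y_n+\varepsilon\widetilde W_{s/\varepsilon^2}$. Almost surely and uniformly in $s\le T$,

$$X_{\varepsilon^2s}=h(y_n)+\varepsilon\big(\sigma(x)\widetilde W_s+o(1)\big).$$

So $g(\xi_i)\to g(x)$ uniformly in $i\le n\tau$, and $\varepsilon^{-2}\int_0^\tau f_n(W_s)\,ds\to Tg(x)\sigma(x)$. Next we check that $\varepsilon^{-2}\gamma\sqrt\delta\sum_{i\le n\tau}V_i$ converges in probability to the right side of (16).

- If $\beta=0$, there are $T$ terms, and rounding changes each $\sqrt n\,V_i$ by at most $\beta_n$.
- If $0<\beta<\infty$, there are $T$ terms, and almost surely none of the numbers $u+\sigma(x)\widetilde W_i/\beta$, $0\le i\le T$, is an integer. The integer parts therefore converge.
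- If $\beta=\infty$, the expression equals $\gamma\sqrt\eta\sum_k\mathcal N(z_{n,k})$, with $\eta=\beta_n^{-2}\to0$, $N=\lfloor T/\eta\rfloor$ and
$$z_{n,k}=\alpha^{-1}\big[\Lambda\big(h(y_n)+\alpha(k-u_n)\big)-y_n\big]\to(k-u)/\sigma(x).$$
Since $|z_{n,k}|\ge(|k|-1)/\sup\sigma$, the indices $k$ that contribute lie in a finite random set independent of $n$. Lemma 2 and the continuity of $L$ give the limit.

Thus $\varepsilon^{-2}A_\tau\to g(x)H_T(u)$ in probability. This sequence is bounded in $L^4$ by Proposition 1, and (17) follows.

*4.5.3. Summing over short intervals*

We work under $\mathbb P_{w_n}$. Let $J=\lfloor t/\tau\rfloor\to\infty$, and write $\nabla_l$ for the increment over $[(l-1)\tau,l\tau]$, $1\le l\le J$.

Let $l=l(n)$ satisfy $\sqrt J\le l\le J$, and put $s=(l-1)\tau$. Then $s\to0$ and $s/\alpha^2\to\infty$. The density of $X_s$ is $p_s(\Lambda(\cdot)-w_n)/\sigma(\cdot)$, and its derivative has $L^1$ norm $O(s^{-1/2})$. By (5) with $q=1$, the density of $\{X_s/\alpha\}$ is $1+O(\alpha s^{-1/2})$. Hence $(W_s,\{X_s/\alpha\})$ converges in law to $(w,U)$.

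Apply the Markov property at time $s$. By Skorokhod's representation, (17) and bounded convergence,

$$\varepsilon^{-4}\mathbb E(\nabla_lA)^2\to g(x)^2\,\mathbb EH_T(U)^2,\qquad\varepsilon^{-3}\mathbb E[\nabla_lA\,\nabla_lW]\to g(x)\,\mathbb E[H_T(U)\widetilde W_T]=0.\tag{18}$$

The last expectation vanishes by symmetry. Indeed, the map $(U,\widetilde W)\mapsto(1-U,-\widetilde W)$ preserves the joint law, leaves $H_T(U)$ almost surely unchanged, and reverses the sign of $\widetilde W_T$.

Since the sequence $l(n)$ was arbitrary, (18) holds uniformly over $\sqrt J\le l\le J$. The remaining indices form a vanishing proportion, and for them the left sides of (18) are bounded.

In the estimates below, the constants do not depend on $T$. By (10) and Proposition 1, we have $\nabla_lM=\nabla_lA+O(r^2)$ and $\|\nabla_lA\|_2\le Cr^2\sqrt T$. Therefore

$$\mathbb E(\nabla_lM)^2=\mathbb E(\nabla_lA)^2+O(r^4\sqrt T),\qquad\mathbb E[\nabla_lM\,\nabla_lW]=\mathbb E[\nabla_lA\,\nabla_lW]+O(r^3\sqrt T).$$

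Moreover, for any $s\le t$,

$$A_t=\sum_{l\le J}\nabla_lM+O_{L^2}(r^2\sqrt T),\qquad W_s-w_n=\sum_{l\le s/\tau}\nabla_lW+O_{L^2}(r\sqrt T).$$

These remainders are $o(r\sqrt t)$ and $o(\sqrt t)$, respectively. Martingale increments over distinct intervals are orthogonal, and $J\sim t/(T\varepsilon^2)$. So (18) gives

$$\limsup_n\Big(\Big|\frac{\mathbb EA_t^2}{\varepsilon^2t}-g(x)^2\,\frac{\mathbb EH_T(U)^2}T\Big|+\sup_{s\le t}\frac{|\mathbb E[A_t(W_s-w_n)]|}{\varepsilon t}\Big)\le\frac C{\sqrt T}.\tag{19}$$

*4.5.4. Identification of the variance*

In view of (19), it remains to show that $T^{-1}\mathbb EH_T(U)^2\to\Delta_\beta(x)$ as $T\to\infty$.

If $\beta=0$, then $H_T$ is a sum of $T$ independent centered variables, each of variance $\Delta_0(x)$.

If $0<\beta<\infty$, then $H_T(U)=\sum_{i\le T}Z_i$, and we need only show that the limit (2) exists. Take $g\equiv1$, and let $v$ be a limit point of the bounded sequence $\mathbb EA_t^2/(\varepsilon^2t)$. This number does not depend on $T$, and (19) gives $|T^{-1}\mathbb EH_T(U)^2-v|\le CT^{-1/2}$.

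If $\beta=\infty$, put $\Phi(z)=\{z\}(1-\{z\})$, so that $\Phi''=2\sum_k\delta_k-2$ in the sense of distributions. The Itô–Tanaka formula for the bounded function $y\mapsto\Phi(U+\sigma(x)y)/\sigma(x)$ gives

$$H_T(U)=\int_0^T\big(2\{U+\sigma(x)\widetilde W_s\}-1\big)\,d\widetilde W_s+O(1).$$

The integrand is uniform on $[-1,1]$ for every $s$, so the stochastic integral has variance $T/3$. $\square$

### 4.6. Proof of Theorem 2

*4.6.1. Compensator*

By (11) and (12), $\|\hat c_{jk}-c_{jk}\|_2\le Cr$ at level $j=j_2+1$. We have $d_{jk}=2^{-1/2}(c_{j+1,2k+1}-c_{j+1,2k})$. The same identity holds for the estimated coefficients, up to at most one term $2^{j/2}Y_i$ coming from the left endpoint of the support of $\psi_{jk}$. That term is controlled by (6). Hence $\|\hat d_{j_2k}-d_{j_2k}\|_2\le Cr$, and Lemma 1 gives

$$\mathbb E|\hat Q_{j_2}-Q_{j_2}|\le C2^{j_2}(2^{-j_2}r+r^2)\le Cr.$$

Applying Lemma 1 again,

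$$2^{j_2}\hat Q_{j_2}=\Gamma+O_{L^1}(2^{-j_2/2}+2^{j_2}r),\qquad\sum_{j\ge j_1}Q_j=2^{1-j_1}\Gamma+O_{L^1}(2^{-3j_1/2}).$$

Summing the geometric series, $R_n(S)=(2^{1-j_1}+O(r^{1+a}))\,2^{j_2}\hat Q_{j_2}$. By (1), we conclude that

$$\mathbb E\Big|R_n(S)-\sum_{j\ge j_1}Q_j\Big|\le C\big(r^{1+a}+2^{-j_1-j_2/2}+2^{j_2-j_1}r\big)=o(r).\tag{20}$$

*4.6.2. Limit theorem*

Use the notation of Section 4.4.2 with $j=j_1$, so that $\ell\to0$ and $r/\ell\to0$. By (13) and (20), the left side of (3) equals

$$\sum_k\zeta_k+o_{\mathbb P}(1),\qquad\zeta_k=2F_kD_k/\varepsilon.$$

We apply Jacod's stable limit theorem [5], in the version of [7, Theorem 2.2.15]. For a Brownian filtration it takes the following form.

> Let $(t_k)$ be deterministic partitions of $[0,1]$ with mesh tending to $0$, and let $\zeta_k\in L^4(\mathcal F_{t_{k+1}})$. Let $v\ge0$ be a continuous adapted process. Suppose that, in probability,
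> $$\sum_k|\mathbb E^k\zeta_k|\to0,\qquad\sum_k\big|\mathbb E^k[\zeta_k(W_{t_{k+1}}-W_{t_k})]\big|\to0,\qquad\sum_k\mathbb E^k\zeta_k^4\to0,$$
> and $\sum_{t_{k+1}\le t}\mathbb E^k\zeta_k^2\to\int_0^tv_s\,ds$ for every $t$. Then $\sum_k\zeta_k\to_{\mathcal Ls}\int_0^1v_s^{1/2}\,dB_s$.

The block lengths $t_{k+1}-t_k$ take at most two values, both equivalent to $\ell$, and the path of $W$ is bounded. So Proposition 2 gives, almost surely and uniformly in $k$,

$$\chi_k=o(\varepsilon\ell),\qquad\varepsilon^{-2}\,\mathbb E^kD_k^2=\ell\big((g^2\Delta_\beta)(X_{t_k})+o(1)\big).$$

By (14), $F_k=f_n(W_{t_k})+O_{L^4}(\ell^{1/2})$ conditionally on $\mathcal F_{t_k}$. Together with (11) and (15), this yields, almost surely and uniformly in $k$,

$$|\mathbb E^k\zeta_k|\le C(r+\ell^{3/2}+\chi_k/\varepsilon)=o(\ell),$$

$$\big|\mathbb E^k[\zeta_k(W_{t_{k+1}}-W_{t_k})]\big|\le C(\ell^{3/2}+\chi_k/\varepsilon)=o(\ell),$$

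$$\mathbb E^k\zeta_k^4\le C\ell^2,\qquad\mathbb E^k\zeta_k^2=4\ell\,(g^4\sigma^2\Delta_\beta)(X_{t_k})+o(\ell).$$

There are $1/\ell$ blocks, so the four conditions hold with $v_s=4(g^4\sigma^2\Delta_\beta)(X_s)$. This proves (3). Substituting the values of $\Delta_0$ and $\Delta_\infty$ gives the three statements of Theorem 2. $\square$

## References

[1] Azaïs, J.-M. (1989). Approximation des trajectoires et temps local des diffusions. *Ann. Inst. H. Poincaré Probab. Statist.* **25** 175–194.

[2] Delattre, S. (1997). Estimation du coefficient de diffusion d'un processus de diffusion avec erreurs d'arrondi. Ph.D. thesis, Université Paris 6. (Cited as described in [14].)

[3] Delattre, S. and Jacod, J. (1997). A central limit theorem for normalized functions of the increments of a diffusion process, in the presence of round-off errors. *Bernoulli* **3** 1–28.

[4] Gordin, M.I. (1969). The central limit theorem for stationary processes. *Soviet Math. Dokl.* **10** 1174–1176.

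[5] Jacod, J. (1997). On continuous conditional Gaussian martingales and stable convergence in law. In *Séminaire de Probabilités XXXI. Lecture Notes in Math.* **1655** 232–246. Berlin: Springer.

[6] Jacod, J. (1998). Rates of convergence to the local time of a diffusion. *Ann. Inst. H. Poincaré Probab. Statist.* **34** 505–544.

[7] Jacod, J. and Protter, P. (2012). *Discretization of Processes.* Heidelberg: Springer.

[8] Khas'minskii, R.Z. (1959). On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* **4** 309–318.

[9] Kosulajeff, P. (1937). Sur la répartition de la partie fractionnaire d'une variable. *Mat. Sbornik* **2** 1017–1019.

[10] Li, Y. and Mykland, P.A. (2007). Are volatility estimators robust with respect to modeling assumptions? *Bernoulli* **13** 601–622.

[11] Li, Y. and Mykland, P.A. (2015). Rounding errors and volatility estimation. *J. Financial Econometrics* **13** 478–504.

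[12] Li, Y., Zhang, Z. and Li, Y. (2018). A unified approach to volatility estimation in the presence of both rounding and random market microstructure noise. *J. Econometrics* **203** 187–222.

[13] Maxwell, M. and Woodroofe, M. (2000). Central limit theorems for additive functionals of Markov chains. *Ann. Probab.* **28** 713–724.

[14] Rosenbaum, M. (2009). Integrated volatility and round-off error. *Bernoulli* **15** 687–720. arXiv:0909.0835.

[15] Tukey, J.W. (1938). On the distribution of the fractional part of a statistical variable. *Mat. Sbornik* **4** 561–562.
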